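\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nr}{\operatorname{Nr}}
\newcommand{\cond}{\mathfrak{c}}
\newcommand{\Cond}{\mathbf{C}}
\newcommand{\vO}{\mathcal{O}}
\newcommand{\vp}{\mathfrak{p}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bj}{\mathrm{j}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mass}{\mathfrak{m}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title[Sharp bounds for dual weight functions]{Sharp Bounds for the Non-archimedean Weight Functions in a Generalization of Motohashi's Formula}
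\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the dual weight function at a finite place in Kwan's spectral reciprocity formula, for a non-negative weight that detects a given representation $\pi_0$ of $\PGL_2$. The bound holds in every residual characteristic and has no exceptional characters. It is independent of the representation $\Pi$ of $\PGL_3$ as long as $\Pi$ has smaller conductor than $\pi_0$. In general it loses at most $\Cond(\Pi)^{1/4}$, against $\Cond(\Pi)^{2+\epsilon}$ in a theorem of Wu. Lower bounds valid for all non-negative weights show that it is optimal for every pair of conductors with $\cond(\pi_0)\geq3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main Results}

Kwan's formula \cite{Kw} equates a moment of $L(1/2,\Pi\times\pi)$ over representations $\pi$ of $\PGL_2$ with a mixed moment over characters $\chi$. Here $\Pi$ is a fixed representation of $\PGL_3$. In Wu's adelic version \cite{Wu1} the two moments carry local weights $h(\pi)$ and $\wt h(\chi)$. We study them over an extension $F$ of $\mathbb Q_p$ of degree $d$, with residue field $\mathbb F_q$.

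By a \emph{test function} we mean an orbital integral
\[
H(y)=\int_{F^2}\phi\left(\begin{pmatrix}1&x_1\\&1\end{pmatrix}\begin{pmatrix}&-y\\1&\end{pmatrix}\begin{pmatrix}1&x_2\\&1\end{pmatrix}\right)\psi(-x_1-x_2)\,dx_1dx_2
\]
with $\phi\in C_c^\infty(\PGL_2(F))$. It comes from a Whittaker function of $\Pi$ \cite[\S2]{Wu2}, and its weights are
\begin{equation}\label{eq:weights}
h(\pi)=\int_{F^\times}H(y)\bj_\pi(y)\frac{d^\times y}{|y|},\qquad
\wt h(\chi)=\int_{F^\times}V(t)\psi(-t)\chi^{-1}(t)|t|^{-1/2}d^\times t .
\end{equation}
Here $\bj_\pi$ is the Bessel function of $\pi$, and $V$ is the Voronoi transform of $H$ attached to $\Pi$, recalled in \eqref{eq:V}. For tempered $\Pi$ these formulae are \cite[Theorem 1.4]{Wu1}. For the other generic unitary $\Pi$ we take them as the definition. As in \cite[\S4.4]{Wu2}, the degenerate terms of the formula are controlled by the Taylor coefficients in
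\[
\frac{\wt h(|\cdot|^s)}{L(1/2-s,\wt\Pi)\,\zeta_F(1/2+s)}=\sum_{k\geq0}\wt H(k;s_0)(s-s_0)^k .
\]

For $p\neq2$, tempered $\Pi$ and $\cond(\pi_0)>1$, Wu \cite[Theorem 1.2]{Wu2} constructs $h\geq0$ with $h(\pi_0)>0$ and bounds the dual weight. His bound for $\wt h(\chi)/h(\pi_0)$ is $\Cond(\Pi)^{2+\epsilon}$ on the range $\cond(\chi)\leq\max(\lfloor\cond(\pi_0)/2\rfloor,6\cond(\Pi))$, with a further factor $q^{1/2}$ on an exceptional set. His bound for $\wt H$ loses $\Cond(\Pi)^{4+\epsilon}$.

Ideally one would have no exceptional set, no loss in $\Pi$ and no restriction on $p$. We prove this for $\cond(\Pi)<\cond(\pi_0)$, disprove it for $\cond(\Pi)=\cond(\pi_0)$, and find the correct bound in the whole remaining range.

\begin{theorem}\label{thm:main}
Let $p$ be arbitrary and let $\pi_0\in\wh{\PGL_2(F)}$ be generic. Put $c=\max(\cond(\pi_0),1)$ and $n=\lceil c/2\rceil$. There is a test function, depending only on $\pi_0$, with the following properties for every generic $\Pi\in\wh{\PGL_3(F)}$.
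\begin{itemize}
\item[(1)] We have $h(\pi)\geq0$ for all generic unitary $\pi$, and $h(\pi_0)>0$.
\item[(2)] For unitary $\chi$ we have $\wt h(\chi)=0$ unless $\cond(\chi)\leq\max(1,\lfloor c/2\rfloor,\cond(\Pi)-n)+O(1)$, and
\[
h(\pi_0)^{-1}\wt h(\chi)\ll M:=\begin{cases}q^{\,n-c/2}&\text{if }\cond(\Pi)<c,\\ q^{\,n-\frac12\lceil\cond(\Pi)/2\rceil}&\text{if }\cond(\Pi)\geq c.\end{cases}
\]
\item[(3)] For $k\geq0$ we have $h(\pi_0)^{-1}\wt H(k;\pm1/2)\ll_k q^n\log^k(q^c\Cond(\Pi))$.
\end{itemize}
The implied constants depend on $F$ only through $d$. If $p>12d$, they do not depend on $F$ and the term $O(1)$ in (2) is zero.
\end{theorem}

No other choice of test function does better.

\begin{theorem}\label{thm:sharp}
Let $p>12d$ and let $\pi_0$ be supercuspidal with $c\geq3$. The following bounds hold, with absolute constants, for every test function with $h\geq0$.
\begin{itemize}
\item[(1)] For every $\Pi$ with $\cond(\Pi)<c$ we have $\sup_\chi|\wt h(\chi)|\gg Mh(\pi_0)$.
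\item[(2)] For each $c'\geq c$ there is a tempered $\Pi$ with $\cond(\Pi)=c'$, independent of the test function, such that $\sup_\chi|\wt h(\chi)|\gg Mh(\pi_0)$.
\item[(3)] For every $\Pi$ we have $|\wt H(0;-1/2)|\gg q^nh(\pi_0)$.
\end{itemize}
\end{theorem}

\begin{remark}
We always have $M\leq q^{n-c/2}\Cond(\Pi)^{1/4}$, with equality when $\cond(\Pi)=c$ is even. The factor $q^{n-c/2}$ is $1$ for even $c$ and $q^{1/2}$ for odd $c$. It is missing from the statement of \cite[Theorem 1.2 (2)]{Wu2}, although it appears when Lemma 3.15 and Proposition 6.10 there are combined. By Theorem \ref{thm:sharp} (1) it is necessary.
\end{remark}

\begin{remark}
For $\Pi=\id\boxplus\id\boxplus\id$ over $\mathbb Q_p$, the exceptional characters were found by Petrow--Young \cite{PY} for principal series, and by Hu--Petrow--Young \cite{HPY} for supercuspidals. The latter paper also treats $\mathbb Q_2$ when $c\geq1000$. In both, these characters are handled globally by a fourth moment along cosets. Here they are removed locally. See \cite{Ne,WX} for this $\Pi$ over number fields, and \cite{GHLN} for unramified cuspidal $\Pi$ over $\mathbb Q$.
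\end{remark}

\subsection{Notation and Convention}

We write $\vO,\vp,\varpi$ for the integers, the maximal ideal and a uniformizer of $F$. The absolute value, with $|\varpi|=q^{-1}$, is extended to $\mathbb C_p$. The character $\psi$ has conductor $\vO$ and is omitted from gamma factors. The measures $dx$ and $d^\times x$ give volume $1$ to $\vO$ and $\vO^\times$. Conductors are $\Cond(\cdot)=q^{\cond(\cdot)}$, and ``tame'' includes unramified. For a finite extension $E/F$ with maximal ideal $\vp_E$, put $\psi_E=\psi\circ\Tr$ and $U_E^i=1+\vp_E^i$.

For a polynomial $P$ let $\|P\|_{x,r}$ be the maximum of $|P|$ on the disc $|z-x|\leq r$ of $\mathbb C_p$. For monic $P$ it equals $\prod_\rho\max(r,|x-\rho|)$, the product being over the roots.

We call $F$ \emph{good} if $p>12d$, and \emph{bad} otherwise. There are finitely many bad fields of each degree, so for them constants may depend on $F$. Two symbols allow us to treat both cases together.
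\begin{itemize}
\item $A\lesssim B$ means $A\leq B$ for good $F$, and $A\ll_FB$ for bad $F$.
\item $A\succ B$ means $A>B$ for good $F$. For bad $F$ it means that $A/B$ exceeds a sufficiently large constant depending on $F$.
\end{itemize}

\subsection{Outline of Proof}

We expand $\wt h(\chi)$ as a sum of quotients of gamma factors over characters $\xi$. The same expansion is estimated trivially in \cite[\S4.3]{Wu2}, where the problem of finding cancellation in it is raised. Parametrizing $\xi$ by $x\in F$ turns it into an oscillatory integral in one variable. The stationary points are the zeros of a difference $Q$ of two monic cubic polynomials, so $\deg Q\leq2$ for every $\Pi$. The two values of $M$ come from two lower bounds for $Q$ (\S\ref{sec:small} and \S\ref{sec:large}).

When $\cond(\Pi)<c$, the exceptional characters are those for which $Q$ nearly has a double zero. Such a zero lies in one of two residue classes, which depend only on $\pi_0$. We average over four tame twists of the character defining $\pi_0$. This keeps $h\geq0$ and makes the amplitude vanish on those classes (\S\ref{sec:choice}).

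The lower bounds follow from the unitarity of $H\mapsto\wt h$ and from positivity (\S\ref{sec:lower}).

\section{Local Weight Transforms and Gamma Factors}

\subsection{Mellin Transforms}

Put $\wh f(\xi)=\sum_m\int_{|y|=q^m}f(y)\xi(y)\,d^\times y$ and $\langle f,g\rangle=\int f\bar g\,|y|^{-1}d^\times y$. We use four known facts, valid for all $p$.
\begin{itemize}
\item[(B1)] $\wh\bj_\pi(\xi)=\gamma(1/2,\pi\otimes\xi^{-1})=\gamma(1/2,\pi\otimes\xi)^{-1}$ \cite{So}, \cite[\S1.2]{Wu1}. (Other usual normalizations differ by a harmless power of $\zeta_F(1)$.) Hence $\bj_\pi$ is real and $h(\pi)=\langle H,\bj_\pi\rangle$.
\item[(B2)] $h(\pi)$ is a positive multiple of the Bessel distribution of $\pi$ at $\phi$ \cite{Ba}. So $h\geq0$ if $\phi$ is a positive multiple of a self-adjoint idempotent.
\item[(B3)] For supercuspidal $\pi$, the function $\bj_\pi$ is the orbital integral of a matrix coefficient \cite{So}, \cite[Lemma 3.14]{Wu2}. So it is a test function, and its weight vanishes outside $\pi$.
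\item[(B4)] We have $\gamma(s,\pi_0\otimes\xi)=\gamma(s,\xi)^2$ if $\cond(\xi)\geq\max(c,2)$, and $\gamma(s,\Pi\otimes\xi)=\gamma(s,\xi)^3$ if $\cond(\xi)\geq\max(2\cond(\Pi),2)$. This is the stability theorem of Jacquet and Shalika, in the effective form \cite[Corollary 1.6]{SW}.
\end{itemize}
The Voronoi transform is determined by
\begin{equation}\label{eq:V}
\wh V(\xi^{-1}|\cdot|^{-s})=\gamma(s,\Pi\otimes\xi)\,\wh H(\xi|\cdot|^{s-1})\qquad(\xi\text{ unitary},\ \Re s\leq1/2).
\end{equation}
For compactly supported $H$ this is the definition. Each $H$ that we use is a multiple of $\bj_{\pi_0}$ for large $|y|$. By (B4) its restriction to $|y|=q^{2m}$, for large $m$, has transform supported on $|t|=q^m$. So the decompositions of $H$ and $V$ into these pieces are finite on bounded sets. The identity of distributions on $\mathrm M_3(F)$ which defines the extended transform in \cite{Wu1} therefore passes to the sum, and \eqref{eq:V} agrees with that definition.

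\subsection{Additive Parameters}

Let $\Log$ be Iwasawa's logarithm on $\mathbb C_p^\times$. Below, $E/F$ has degree at most $3$ if $F$ is good, and lies in a finite set of extensions if $F$ is bad. The logarithm identifies $U_E^i$ with $\vp_E^i$, for $i\geq1$ in the first case and for large $i$ in the second. So every quasi-character of $E^\times$ can be written
\[
\mu(t)=\mu^\flat(t)\,\psi_E(\ell\Log t),\qquad\ell\in E,
\]
where $\mu^\flat$ is tame for good $F$ and $\cond(\mu^\flat)=O_F(1)$ for bad $F$. We call $\ell$ a \emph{parameter} of $\mu$. It may be changed by any element of absolute value $\lesssim q$.

For the characters $\xi,\chi$ of $F^\times$ we require $\cond(\xi^\flat),\cond(\chi^\flat)\leq\kappa$, where $\kappa=1$ for good $F$ and $\kappa=d+1$ for bad $F$. The parameter of $\xi$ is always called $x$. It is well defined modulo $\vp^{-\kappa}$, and $\Cond(\xi)=|x|$ if $|x|>q^\kappa$.

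The next lemma is a form of the classical evaluation of wild Gauss sums, cf.\ \cite[\S23]{BH}.

\begin{lemma}\label{lem:gauss}
If $|\ell|\succ q$, then
\[
\gamma(s,\mu,\psi_E)=|\Nr\ell|^{1/2-s}\mu^\flat(\ell)^{-1}\psi_E(\ell-\ell\Log\ell)\,g_E(\ell).
\]
The function $g_E$ is independent of $\mu$ and invariant under squares of units. For good $F$, its restriction to a coset of the units is a constant times a tame character.
\end{lemma}

\begin{proof}
The left side is $|\Nr\ell|^{-s}\int_{|t|=|\ell|}\mu^{-1}(t)\psi_E(t)\,dt$, with the self-dual measure. Let $m=\cond(\mu)$. We have $\mu(1+v)=\psi_E(\ell v)$ on $\vp_E^i$ if $i\geq m/2$ (for bad $F$, if $i\geq m/2+O_F(1)$). For such $i<m$, averaging over $U_E^i$ gives
\begin{equation}\label{eq:local}
\int_Y\mu^{-1}\psi_E=\int_{Y\cap\,\ell U_E^{m-i}}\mu^{-1}\psi_E\qquad\text{for every $U_E^i$-invariant }Y\subset\{|t|=|\ell|\}.
\end{equation}
We may therefore take $t=\ell e^v$ with $v\in\Lambda$, where $\Lambda=\vp_E$ for good $F$ and $\Lambda$ is a fixed small ideal for bad $F$. The integrand becomes $\mu^{-1}(\ell)\psi_E(\ell)\psi_E(\ell(e^v-1-v))$. An analytic isometry of $\Lambda$ turns $e^v-1-v$ into $v^2/2$. This gives the formula with $g_E(\ell)=|\Nr\ell|^{1/2}\int_\Lambda\psi_E(\ell v^2/2)\,dv$. For good $F$ this is $1$ or a normalized quadratic Gauss sum.
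\end{proof}

Let $\sigma$ be a semisimple representation of the Weil group of dimension at most $3$, and let $\mathcal I$ be the inertia group. Put $\Cond^+(\sigma)=\Cond(\sigma)q^{\dim\sigma^{\mathcal I}}$. In a left half-plane $\gamma(s,\sigma)$ is a series in the powers $q^{-ms}$ with $q^m\leq\Cond^+(\sigma)$. If $\sigma^{\mathcal I}=0$, only the top power occurs.

We write $\sigma=\sum_in_i\Ind_{E_i}^F\mu_i$ as follows. For good $F$ every irreducible constituent is induced from a character, because $p>3$, and we take all $n_i=1$. For bad $F$ there may also be primitive constituents. Their projective images have bounded order, and $F$ has finitely many extensions of bounded degree. So they are twists $\theta\otimes\mu$ of finitely many representations $\theta$ with finite image. We apply Brauer induction to $\theta$, and give all the resulting characters the parameter of $\mu$. If $\ell_i$ is the parameter of $\mu_i$, then in every case
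\[
P_\sigma(z)=\prod_i\Nr_{E_i/F}(z+\ell_i)^{n_i}\in F[z]
\]
is monic of degree $\dim\sigma$. The roots belonging to one irreducible constituent are conjugate over $F$.

\begin{lemma}\label{lem:gamma}
(1) We have $\Cond^+(\sigma\otimes\xi)\lesssim\|P_\sigma\|_{x,q}\lesssim\Cond^+(\sigma\otimes\xi)$.

(2) If $|x-\rho|\succ q$ for all roots $\rho$ of $P_\sigma$, then
\[
\gamma(s,\sigma\otimes\xi)=|P_\sigma(x)|^{1/2-s}\,\xi^\flat(P_\sigma(x))^{-1}A_\sigma(x)\,\psi\Big(\sum_\rho(x-\rho)(1-\Log(x-\rho))\Big),
\]
where $A_\sigma(x)$ is a constant times $\prod_i\big(\mu_i^\flat(x+\ell_i)^{-1}g_{E_i}(x+\ell_i)\big)^{n_i}$.
\end{lemma}

\begin{proof}
The character $\mu_i\cdot(\xi\circ\Nr)$ has parameter $x+\ell_i$. So (2) follows from Lemma \ref{lem:gauss} and the inductivity of gamma factors. In (1) we may take $\sigma$ irreducible. If (2) applies, it gives the claim. Otherwise both quantities equal $q^{\dim\sigma}$ for good $F$, since $\sigma\otimes\xi$ is tame, and both are bounded for bad $F$.
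\end{proof}

From now on $\sigma$ and $\sigma_0$ are the semisimplified Langlands parameters of $\Pi$ and $\pi_0$. They have the same twisted gamma factors as $\Pi$ and $\pi_0$. Their determinants are trivial, so $|\sum n_i\Tr\ell_i|\lesssim q$. After a shift of the parameters we may assume
\[
P_\sigma(z)=z^3+e_2z+e_3,\qquad P_{\sigma_0}(z)=z^2-u .
\]
If $\dim\sigma^{\mathcal I}\leq1$, then $\Cond(\Pi)=\Cond(\sigma)$. Otherwise $\sigma$ is unramified and $\Cond(\Pi)\leq q^2$. Hence Lemma \ref{lem:gamma} (1) gives
\begin{equation}\label{eq:coeff}
\Cond(\Pi)\lesssim\max(q^3,q|e_2|,|e_3|)\lesssim\max(q^3,q\Cond(\Pi)).
\end{equation}
Let $T$ be the largest absolute value of a root of $P_\sigma$. At least two roots attain it, since the roots sum to zero. Applying Lemma \ref{lem:gamma} (2) to their constituents, we get
\begin{equation}\label{eq:T}
T^2\leq\Cond(\Pi)\quad\text{if }T\succ q .
\end{equation}

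Call $\pi_0$ \emph{deep} if $q^c\succ q^2$. In that case $|u|=q^c$, and $\pi_0=\pi_\beta$ is attached to a character $\beta$ of a quadratic \'etale algebra $\bL$. The parameter $\ell_\beta$ has trace zero and $\ell_\beta^2=u$. For good $F$, the algebra $\bL$ is ramified exactly when $c$ is odd. If $\pi_0$ is not deep, then $|u|\lesssim q^2$.

\section{Local Weight Functions}

\subsection{Truncated Bessel Functions}

For $N\geq n$ put $H^N_{\pi_0}=\bj_{\pi_0}\cdot\id_{|y|\geq q^{2N}}$. The two slopes of $\sigma_0$ are equal. Hence $\Cond^+(\sigma_0\otimes\xi)\leq\max(q^2,q^c,\Cond(\xi)^2)$, with equality if the last entry exceeds the others. By (B1), the function $H=H^N_{\pi_0}$ therefore satisfies, for unitary $\xi$,
\begin{equation}\label{eq:monomial}
\wh H(\xi|\cdot|^s)=\wh H(\xi)X^{2s},\qquad|\wh H(\xi)|\leq1,\qquad X:=\max(q^N,\Cond(\xi)).
\end{equation}
If $2N>\max(c,2)$, then $\wh H(\xi)=\wh\bj_{\pi_0}(\xi)\id_{\cond(\xi)\geq N}$.

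In the next lemma, case (a) is Nelson's test function \cite{Ne}, also used in \cite{Wu2}. Cases (c) and (d) use the neighbourhoods of a supercuspidal representation considered in \cite{HPY}.

\begin{lemma}\label{lem:trunc}
In each of the following cases $H^N_{\pi_0}$ is a test function with $h\geq0$ and $h(\pi_0)\asymp q^{-N}$:
\begin{itemize}
\item[(a)] $\pi_0$ is a subquotient of $\pi(\chi_0,\chi_0^{-1})$ and $N\geq n$, with $N>n$ if $F$ is bad;
\item[(b)] $N\geq\max(c,2)$;
\item[(c)] $F$ is good, $\pi_0$ is supercuspidal and $N\geq n$;
\item[(d)] $F$ is bad, $\pi_0$ is deep and supercuspidal, and $N$ is a suitable integer with $n<N\leq n+O(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $h(\pi_0)=\langle H,H\rangle=\sum_\xi|\wh H(\xi)|^2X^{-2}$, summed over the characters of $\vO^\times$. In all four cases $|\wh H(\xi)|=1$ for at least half of the $\xi$ with $\cond(\xi)\leq N$. So $h(\pi_0)\asymp q^{-N}$.

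(a) Let $\phi(g)=\chi_0(g_{22}/g_{11})$ on the image of $K_0(\vp^N)$, and $\phi=0$ elsewhere. This is a character of a compact open subgroup, so (B2) applies. The orbital integral vanishes unless $|y|=q^{2m}$ with $m\geq N$, and then it equals
\[
\int_{|t|=q^m}\chi_0(y/t^2)\psi(-t-y/t)\,dt .
\]
Its Mellin transform on $|y|=q^{2m}$ is $\zeta_F(1)$ times the product of the terms of degree $m$ in $\gamma(1/2,\chi_0\xi^{-1})$ and $\gamma(1/2,\chi_0^{-1}\xi^{-1})$. These products are exactly the terms of degree at least $2N$ in $\wh\bj_{\pi_0}(\xi)$. So the orbital integral is $\zeta_F(1)H^N_{\pi_0}$.

(b) By (B4) we have $H^N_{\pi_0}=H^N_{\pi(\id,\id)}$, and (a) applies.

(c), (d) For good $F$ we have $\Cond(\pi_0\otimes\xi)\geq q^c$ for all $\xi$; in the deep case this is because $|x^2-u|=\max(|x|^2,|u|)$. So $H^n_{\pi_0}=\bj_{\pi_0}$ when $c$ is even, and (B3) applies. In view of this and of (b), we may assume that $\pi_0=\pi_\beta$ is deep and $c/2<N<c$.

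Let $1\leq i<\cond(\beta)$; for bad $F$ let $i$ be a large constant. Average $\bj_{\pi_{\beta\beta'}}$ over the characters $\beta'$ of the finite group $\bL^\times/F^\times U_\bL^i$. All the $\pi_{\beta\beta'}$ are supercuspidal with trivial central character. So the average is a test function with $h\geq0$.

To compute its Mellin transform, put $b=x+\ell_\beta$ and let $m$ be the conductor exponent of $\beta\cdot(\xi\circ\Nr)$. Averaging restricts the Gauss integral for $\gamma(1/2,\pi_0\otimes\xi)$ to $F^\times U_\bL^i$. We claim that this multiplies it by $\id_{b\in F^\times U^i_\bL}$. If $F$ is bad or $i\leq m/2$, this follows from \eqref{eq:local}, which confines the integral to $bU_\bL^i$. Otherwise
\[
|b-\bar b|/|b|=|\varpi_\bL|^{m-\cond(\beta)}>|\varpi_\bL|^{m-i}.
\]
Then $b\notin F^\times U_\bL^{m-i}\supset F^\times U^i_\bL$, and the restricted integral vanishes by \eqref{eq:local}. This proves the claim.

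Finally, $b\in F^\times U_\bL^i$ holds if and only if $\ell_\beta/x\in F+\vp_\bL^i$. This is a condition of the form $|x|\geq q^N$, so the average is $H^N_{\pi_0}$. For bad $F$ we get $n<N\leq n+O(1)$. For good $F$ the condition reads $|x|\geq q^{c/2}|\varpi_\bL|^{-i}$. Here $\cond(\beta)=n$ for unramified $\bL$ and $\cond(\beta)=c-1$ for ramified $\bL$. So every $N$ with $c/2<N<c$ occurs.
\end{proof}

\subsection{Choice of Test Functions}\label{sec:choice}

\emph{Type I: $F$ is bad, or $F$ is good and $c\geq3$ is odd.} Take $H=H^N_{\pi_0}$. For good $F$ let $N=n$. For bad $F$, Lemma \ref{lem:trunc} provides $N=n+O(1)$ with $N>n$, $q^{2N}>|u|$ and $q^N\succ q$. Put $w(x)=\id_{|x|\geq q^N}$.

\emph{Type II: $F$ is good and $c\geq4$ is even.} Let $N=n$. The units of norm one in $\bL$ reduce modulo $\vp$ to a cyclic group. Let $\nu$ be a tame unitary character of the norm one torus which is faithful on this cyclic group. Put $\beta'(z)=\nu(z/\bar z)$ and
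\[
H=\frac14\sum_{i=0}^3H^n_{\pi_{\beta\beta'^i}},\qquad
w(x)=\id_{|x^2-u|\geq q^c}\cdot\frac14\sum_{i=0}^3\nu\Big(\frac{x+\ell_\beta}{x-\ell_\beta}\Big)^i .
\]

\emph{Type III: $F$ is good and $c\leq2$.} Take $N=1$, $H=H^1_{\pi_0}$ and $w=1$.

\begin{proposition}\label{prop:test}
In all types $h\geq0$, $h(\pi_0)\gg q^{-n}$, and \eqref{eq:monomial} holds. We have
\begin{equation}\label{eq:w}
\wh H(\xi)=w(x)\,\gamma(1/2,\pi_0\otimes\xi)^{-1},
\end{equation}
except in type III when $(\sigma_0\otimes\xi)^{\mathcal I}\neq0$. In types I and II,
\begin{equation}\label{eq:kill}
w(x)\neq0\quad\Longrightarrow\quad|x|\geq q^N\ \text{ and }\ |x^2-u|=|x^2+u|=|x|^2,
\end{equation}
and $w$ is then constant on $\{z\in F:|z-x|<|x|\}$.
\end{proposition}

\begin{proof}
Only type II needs an argument. Formula \eqref{eq:w} follows from Lemma \ref{lem:gamma}, since $\beta'$ only changes $\beta^\flat$. Put $\alpha=(x+\ell_\beta)/(x-\ell_\beta)$. If $|x|<q^n$, then $\alpha\equiv-1$. If $|x^2+u|<|x|^2$, then $\alpha^2\equiv-1$. In both cases $\nu(\alpha)$ is a non-trivial fourth root of unity, so $w(x)=0$.
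\end{proof}

This proves Theorem \ref{thm:main} (1).

\section{Dual Weight Functions: Common Reductions}\label{sec:common}

The results of \S\S\ref{sec:trivial}--\ref{sec:support} also apply, with the same proofs, to $H^N_{\pi_0}$ for good $F$, deep $\pi_0$ and any $N>c/2$. We regard this function as being of type I.

\subsection{The Trivial Bound}\label{sec:trivial}

Extend each character $\xi$ of $\vO^\times$ by $\xi(\varpi)=1$. On $|t|=q^m$ write $V(t)=\sum_\xi v_m(\xi)\xi(t)$. By \eqref{eq:V} and \eqref{eq:monomial},
\begin{equation}\label{eq:vm}
\sum_mv_m(\xi)q^{-ms}=\gamma(s,\Pi\otimes\xi)\wh H(\xi)X^{2s-2}.
\end{equation}
Put $G_m(\omega)=\int_{|t|=q^m}\psi(-t)\omega(t)\,d^\times t$. Then $\sum_mG_m(\omega)q^{ms}=\zeta_F(1)\gamma(s,\omega)^{-1}$ for $\Re s>0$. We obtain $\wt h(\chi)=\sum_\xi I(\xi)$, where
\begin{equation}\label{eq:I}
I(\xi)=\sum_mv_m(\xi)q^{-m/2}G_m(\xi\chi^{-1})=\zeta_F(1)\oint\frac{\gamma(s,\Pi\otimes\xi)\wh H(\xi)X^{2s-2}}{\gamma(s-1/2,\xi\chi^{-1})}.
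\end{equation}
The symbol $\oint$ is the mean over a vertical line slightly to the right of $\Re s=1/2$. If $\xi\chi^{-1}$ is ramified, comparing degrees shows that
\begin{equation}\label{eq:degree}
I(\xi)\neq0\ \Longrightarrow\ X^2\Cond(\xi\chi^{-1})\leq\Cond^+(\sigma\otimes\xi),\ \text{ with equality if }(\sigma\otimes\xi)^{\mathcal I}=0 .
\end{equation}

\begin{lemma}\label{lem:trivial}
We have $\sum_m|v_m(\xi)|q^{-m/2}\ll X^{-1}$ and $I(\xi)\ll X^{-1}\Cond(\xi\chi^{-1})^{-1/2}$. The terms with $X\geq Y$ contribute $O(Y^{-1/2})$ to $\wt h(\chi)$.
\end{lemma}

\begin{proof}
Since $\Pi$ is generic and unitary, $L(s,\Pi\otimes\xi)=\prod(1-\alpha_iq^{-s})^{-1}$ with $|\alpha_i|<q^{1/2}$, and the contragredient has the conjugate $\alpha_i$. So on $\Re s=1/2$ the gamma factor is a unimodular monomial times at most three Blaschke factors. The Fourier coefficients of a Blaschke factor have $\ell^1$-norm at most $3$. This gives the first two bounds. The last follows from $\sum_{\Cond(\xi)\leq X}\Cond(\xi\chi^{-1})^{-1/2}\ll X^{1/2}$.
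\end{proof}

\subsection{Stationary Points}

Let $\ell$ be the parameter of $\chi$, and put $\tau=\sigma_0\oplus\chi^{-1}$ and $a=e_2+u$. Then $P_\tau(z)=(z^2-u)(z-\ell)$ and
\[
Q(z):=P_\sigma(z)-P_\tau(z)=\ell(z^2-u)+az+e_3 .
\]
Since $|u|\leq X^2$, we have
\begin{equation}\label{eq:normQ}
\|Q\|_{0,X}=\max(|\ell|X^2,|a|X,|e_3|).
\end{equation}

Let $J(x)$ be $q^{-\kappa}$ times the sum of $I(\xi)$ over the $\xi$ with parameter $x$. It is supported on $\cS=\{w\neq0\}$, where $X=\max(q^N,|x|)$. The \emph{shell} $\cS_X$ is the part of $\cS$ with a given value of $X$. Put $D=\max(q,|x-\ell|)$. By Lemma \ref{lem:trivial},
\begin{equation}\label{eq:J}
\wt h(\chi)=\int_\cS J(x)\,dx,\qquad J(x)\ll X^{-1}D^{-1/2}.
\end{equation}

Suppose that $x\in\cS$ has distance $\succ q$ from the roots of $P_\sigma P_\tau$. Insert Lemma \ref{lem:gamma} (2) and \eqref{eq:w} in \eqref{eq:I}. The mean over $s$ and the sum over $\xi^\flat$ detect the condition $P_\sigma(x)/P_\tau(x)\in1+\vp^\kappa$. Hence
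\begin{equation}\label{eq:explicit}
J(x)=w(x)A(x)|P_\tau(x)|^{-1/2}\psi(-\Phi(x))\,\id_{|Q(x)/P_\tau(x)|\leq q^{-\kappa}} .
\end{equation}
Here $A=\psi(\ell)A_\sigma/A_\tau$ has modulus one, by unitarity, and
\[
\Phi(z)=\sum_{P_\sigma(\rho)=0}(z-\rho)\Log(z-\rho)-\sum_{P_\tau(\rho)=0}(z-\rho)\Log(z-\rho),\qquad\Phi'=\Log\Big(1+\frac Q{P_\tau}\Big).
\]

By a \emph{root} we now mean a root of $P_\sigma P_\tau Q$, with $Q$ left out if it is zero. For $x\in\cS$ let $\delta=\delta(x)$ be the largest integral power of $q$ not exceeding the distance from $x$ to the roots. If this distance is less than $q$, put $\delta=q$. Then $\delta\leq\min(X,D)$ and $\|P_\tau\|_{x,\delta}=X^2D$. Call $x$ \emph{stationary} if
\begin{equation}\label{eq:stat}
\delta\,\|Q\|_{x,\delta}\lesssim qX^2D .
\end{equation}

\begin{lemma}\label{lem:nonstat}
There is a set of $O(1)$ characters $\xi$, called \emph{singular} and all satisfying $\delta(x)\lesssim q$, with the following property. After their terms are removed from $J$, the non-stationary points form a disjoint union of balls on which $J$ has integral zero. The ball containing $x$ has radius $q$ or radius less than $\delta(x)$.
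\end{lemma}

\begin{proof}
Let $x$ be non-stationary, and suppose first that $\delta\succ q$. On the open disc $|z-x|<\delta$ of $\mathbb C_p$ the function $|Q/P_\tau|$ is constant. If it exceeds $q^{-\kappa}$, then $J=0$ there. Otherwise $\Phi$ is a power series with $|\Phi'|=|Q/P_\tau|$ on the disc. By Cauchy's estimate its $i$-th coefficient has absolute value at most $|i|^{-1}|\Phi'|\delta^{1-i}$.

Let $B$ be the ball in $F$ around $x$ of radius $r$. Here $r=\delta/q$ for good $F$, and $r$ is a small constant times $\delta$ for bad $F$. Then $wA$ is constant on $B$, and $\Phi$ is a similarity from $B$ onto a ball of radius $r|Q/P_\tau|$. This radius exceeds $1$ because \eqref{eq:stat} fails. So $\int_BJ=0$.

For bad $F$ only $O(1)$ characters remain, and we declare them singular. For good $F$ the case $\delta=q$ remains. Declare $\xi$ singular if $\sigma\otimes\xi$ or $\tau\otimes\xi$ has an unramified constituent. For the other $\xi$, \eqref{eq:degree} shows that $I(\xi)\neq0$ forces $\|P_\sigma\|_{x,q}=\|P_\tau\|_{x,q}$. This implies \eqref{eq:stat}.
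\end{proof}

Shells, and spheres of radius at least $q^2$ around a root in $F$, do not cut these balls. So we may always treat such a set separately. Stationary points are measured by the quantity
\[
\mass(x)=\delta X^{-1}D^{-1/2}.
\]
Note that $\mass(x)^2$ is an integral power of $q$.

\begin{lemma}\label{lem:mass}
For each shell and each $B>0$, the integral of $X^{-1}D^{-1/2}$ over $\{x\in\cS_X:\mass(x)\leq B\}$ is $O(B)$.
\end{lemma}

\begin{proof}
Sort the points by a nearest root $\rho$ and by $\delta$. Each class has measure at most $\delta$. Since $\ell\in F$ is a root, $D=\max(\delta,|\rho-\ell|)$ on the class. So the class contributes at most the common value of $\mass$ on it. For fixed $\rho$ this value grows at least by the factor $q^{1/2}$ when $\delta$ is multiplied by $q$. Sum the geometric series.
\end{proof}

\subsection{Two Exponential Sums}

In this subsection $F$ is good.

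\begin{lemma}\label{lem:sphere}
Let $x_0\in F$ and $r=q^m\geq q^2$. Suppose that $w$ is constant on the sphere $S=\{|x-x_0|=r\}\subset\cS$, that no root of $P_\sigma P_\tau$ has distance exactly $r$ from $x_0$, and that $r\|Q\|_{x_0,r}\leq q\|P_\tau\|_{x_0,r}$. Write $x=x_0+\varpi^{-m}t$, and let $R\in\mathbb F_q[t,t^{-1}]$ be the reduction of $\varpi^{1-m}Q/P_\tau$.
\begin{itemize}
\item[(1)] If $R=0$, then $J$ is a constant multiple of $A$ on $S$, and $A$ is a constant times a tame character of $t$.
\item[(2)] If $R\notin\mathbb F_q\,t^{-1}$, then $\int_SJ\ll q^{-1/2}\,r\,\|P_\tau\|_{x_0,r}^{-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
On $S$ we have $|Q/P_\tau|\leq q/r\leq q^{-1}$, so \eqref{eq:explicit} holds without the indicator. Modulo $U^1_{E_i}$, each $x+\ell_i$ is either constant or equal to $x-x_0$. So $A$ is a constant times a tame character $\omega(t)$.

The roots of $P_\sigma P_\tau$ have degree at most $3$ over $F$. Hence none lies in the annulus $q^{-1/4}\leq|t|\leq q^{1/4}$ of $\mathbb C_p$. There $|Q/P_\tau|\leq q^{3/4}q/r\leq q^{-1/4}$, and so $|\Phi'|=|Q/P_\tau|$. Write $\varpi\,d\Phi/dt=\sum_ib_it^i$. The $b_i$ lie in $\vO$ and reduce to the coefficients of $R$. Cauchy's estimate gives $|b_i|\leq q^{(3-|i|)/4}$.

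The polynomials $P_\sigma$ and $P_\tau$ have equally many roots with $|t|<1$. Expanding the logarithms therefore gives
\[
\Phi=\text{const}+\varpi^{-1}\Big(b_{-1}\Log t+\sum_{i\neq-1}\frac{b_i}{i+1}t^{i+1}\Big).
\]
We have $\Log t\in\vp$. Also $b_i/(i+1)\in\vp$ for $|i|\geq4$, because $p^v\mid i+1$ implies $|i|\geq12dv$. Thus $J$ is a constant times $\omega(t)\psi(-R_1(t)/\varpi)$, where $R_1$ is a primitive of $R$ with its term in $t^{-1}$ omitted. This proves (1). In (2), $R_1$ is non-constant with poles of order less than $p$, and Weil's bound applies.
\end{proof}

Katz's hypergeometric sums were used in this context in \cite{WX,Wu2}. We need the following general form.

\begin{lemma}\label{lem:katz}
Let $H$ be of type III. If $\sigma$ and $\chi$ are tame and $\sigma|_{\mathcal I}\not\simeq\tau|_{\mathcal I}$, then $\int_{|x|\leq q}J\ll q^{-1}$.
\end{lemma}

\begin{proof}
The integral is the sum of $I(\xi)$ over tame $\xi$. The singular terms are $O(q^{-1})$ by Lemma \ref{lem:trivial}. The others equal $\zeta_F(1)q^{-3/2}\varepsilon(1/2,\sigma\otimes\xi)/\varepsilon(1/2,\tau\otimes\xi)$.

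Constituents of $\sigma$ and $\tau$ which agree on $\mathcal I$ cancel in this quotient, up to a constant. What remains is given by characters $\mu_1,\mu_2$ of two \'etale $\mathbb F_q$-algebras $k_1,k_2$ of the same degree $r\in\{1,2,3\}$. The two associated $r$-tuples of characters of $\mathcal I$ are disjoint. Write the epsilon factors as Gauss sums, and restore the omitted $\xi$ at a cost of $O(q^{-3/2})$. The sum becomes a bounded multiple of
\[
q^{-3/2}(q-1)q^{-r}\sum_{\substack{t_1\in k_1^\times,\ t_2\in k_2^\times\\ \Nr t_1=\Nr t_2}}\mu_1^{-1}(t_1)\mu_2(t_2)\,\psi\Big(\frac{\Tr t_1-\Tr t_2}\varpi\Big).
\]
Over $\overline{\mathbb F}_q$, the variety and rank one sheaf behind this sum are those defining the stalk at $1$ of a hypergeometric sheaf of type $(r,r)$ with disjoint characters. By \cite[Theorem 8.4.2]{Ka}, their compactly supported cohomology lies in degree $2r-1$ and has dimension at most $r$. By Deligne's theorem \cite{De} the inner sum is at most $rq^{r-1/2}$ in modulus.
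\end{proof}

\subsection{The Support}\label{sec:support}

\begin{proposition}\label{prop:support}
Put $Y=\max(q,|a|q^{-N},|e_3|q^{-2N})$. If $\Cond(\chi)\succ Y$, then $\wt h(\chi)=0$.
\end{proposition}

\begin{proof}
We have $|\ell|=\Cond(\chi)$, $P_\sigma(z)=z(z^2-u)+az+e_3$ and $\|az+e_3\|_{0,X}\leq YX^2$. If $|\ell|\succ X$, then $\Cond(\xi\chi^{-1})=|\ell|$, while $\Cond^+(\sigma\otimes\xi)\lesssim X^2\max(X,Y)$. So $I(\xi)=0$ by \eqref{eq:degree}.

For the other $x\in\cS$ we have $X=|x|\succ Y$. On the open disc $|z-x|<X$ we then have $|P_\sigma|=X^3$ and $|Q|=|\ell|X^2$. By \eqref{eq:I}, $J(x)=0$ unless $D=X$. In that case $\delta=X\succ q$, and \eqref{eq:stat} would give $|\ell|\lesssim q$. So $x$ is not stationary, and Lemma \ref{lem:nonstat} applies with no singular terms.
\end{proof}

By \eqref{eq:coeff} we have $Y\lesssim\max(q,q^{c-n},\Cond(\Pi)q^{-n})$. This proves the vanishing statement in Theorem \ref{thm:main} (2).

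\subsection{For Unramified Characters}\label{sec:unram}

\begin{proposition}\label{prop:unram}
Let $\Lambda=\log(q^c\Cond(\Pi))$. Then $\wt H(k;\pm1/2)\ll_k\Lambda^k$.
\end{proposition}

\begin{proof}
Write $\wt h(|\cdot|^{s-1/2})=Z(s)=\sum_mB_mq^{-ms}$, where $B_m=\sum_\xi v_m(\xi)G_m(\xi)$. We have three facts about $B_m$.
\begin{itemize}
\item For $m\leq0$ we have $B_m=v_m(\id)\ll q^{m/2}$.
\item For $m\geq1$ at most $q^m$ characters contribute. Each has $X\geq q^m$ and $G_m(\xi)\ll q^{-m/2}$. So $B_m\ll1$ by Lemma \ref{lem:trivial}.
\item By (B4) there is $m_0\ll c+\cond(\Pi)$ such that \eqref{eq:vm} equals $\gamma(s+1,\xi)$ whenever $\cond(\xi)\geq m_0$. So $B_m=\zeta_F(1)^{-1}$ for $m\geq m_0$.
\end{itemize}
By Cauchy's formula it suffices to show that $(1-q^{-s})L(1-s,\wt\Pi)^{-1}Z(s)\ll1$ on the discs of radius $1/(8\Lambda)$ around $0$ and $1$.

On the first disc $L(1-s,\wt\Pi)^{-1}\ll1$ and $1-q^{-s}\ll1/m_0$. Hence
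\[
(1-q^{-s})Z(s)=(1-q^{-s})\sum_{m<m_0}B_mq^{-ms}+\zeta_F(1)^{-1}q^{-m_0s}\ll1 .
\]
On the second disc we use
\[
Z(s)=\gamma(s,\Pi)\wh H(\id)q^{2N(s-1)}+\sum_{m\geq1}(B_m-v_m(\id))q^{-ms}.
\]
Here $\gamma(s,\Pi)/L(1-s,\wt\Pi)=\varepsilon(s,\Pi)/L(s,\Pi)\ll1$, and the sum is $O(q^{-1/2})$. By the classification of the generic unitary representations of $\mathrm{GL}_3(F)$, at most one of the numbers $\alpha_i$ in $L(s,\Pi)$ exceeds $1$ in modulus. So $L(1-s,\wt\Pi)^{-1}\ll q^{1/2}$, which suffices.
\end{proof}

As $h(\pi_0)\gg q^{-n}$, this proves Theorem \ref{thm:main} (3).

\section{Dual Weight Functions: The Case $\cond(\Pi)<c$}\label{sec:small}

\begin{proposition}\label{prop:small}
If $\cond(\Pi)<c$, then $\wt h(\chi)\ll q^{-c/2}$.
\end{proposition}

\begin{proof}
The shells with $X\geq q^c$ are covered by Lemma \ref{lem:trivial}. That lemma also settles the case $c=1$, and the case where $F$ is bad and $\pi_0$ is not deep. If $F$ is good and $c=2$, then $\sigma$ is unramified while $\sigma_0$ is not. We may assume that $\chi$ is tame by Proposition \ref{prop:support}, and Lemma \ref{lem:katz} applies.

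Now let $\pi_0$ be deep. By \eqref{eq:T} and \eqref{eq:coeff},
\[
|e_2|\leq T^2<|u|=q^c,\qquad|a|=q^c,\qquad|e_3|\lesssim q^c .
\]
For $x\in\cS_X$ we have $T<X$, and so $\Cond(\sigma\otimes\xi)=X^3$. Hence $J(x)=0$ unless $D=X$, which we assume. The open disc $|z-x|<X$ then contains no root of $P_\sigma P_\tau$.

\emph{This disc contains at most one root of $Q$, counted with multiplicity.} Suppose it contains two. Their sum is $-a/\ell$, so $|\ell|\geq q^c/X$ and $|e_3/\ell|\lesssim X$. Their product $e_3/\ell-u$ differs from $x^2$ by less than $X^2$. Since $X\succ q$, we get $|x^2+u|<X^2$. This contradicts \eqref{eq:kill}.

It follows that $\|Q\|_{x,\delta}\geq\|Q\|_{0,X}\,\delta/X\geq q^c\delta$. At a stationary point we therefore have
\begin{equation}\label{eq:small}
\mass(x)^2=\delta^2X^{-3}\lesssim q^{1-c}.
\end{equation}
If no root of $Q$ has absolute value $X$, then $\delta=X$, and \eqref{eq:small} gives $q^{c-1}\lesssim X$. So only $O(1)$ shells with $X<q^c$ contribute. The singular terms are $O(q^{-n})$ by Lemma \ref{lem:trivial}. Lemmas \ref{lem:nonstat} and \ref{lem:mass} now give the result for bad $F$. For good $F$ they leave only the stationary points with equality in \eqref{eq:small}. At these points $\|Q\|_{x,\delta}=q^c\delta$ and $\delta^2=q^{1-c}X^3\geq q^3$, so $\delta\geq q^2$.

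If $\delta<X$, these points lie on at most two spheres of radius $\delta$ around simple roots of $Q$. Such a root is alone in its disc, so it lies in $F$. Lemma \ref{lem:sphere} applies with $R$ a non-zero multiple of $t$.

If $\delta=X$, then $X=q^{c-1}$ and $\|Q\|_{0,X}=qX^2$, so $|\ell|\leq q$. All roots of $P_\sigma P_\tau$ are then smaller than $X$. Lemma \ref{lem:sphere} applies to the whole shell with $x_0=0$, and $R$ has a non-zero term in $t^{-2}$.

In both cases the integral is $O(q^{-1/2}\delta X^{-3/2})=O(q^{-c/2})$.
\end{proof}

\section{Dual Weight Functions: The Case $\cond(\Pi)\geq c$}\label{sec:large}

Write $C=\Cond(\Pi)$ and $n'=\lceil\cond(\Pi)/2\rceil$. The first lemma disposes of the singular characters.

\begin{lemma}\label{lem:single}
Every $\xi$ satisfies $I(\xi)\ll(CX)^{-1/4}\leq q^{-n'/2}$.
\end{lemma}

\begin{proof}
If $C\lesssim X^3$, this follows from Lemma \ref{lem:trivial}. Otherwise $T\succ X$ by \eqref{eq:coeff}. The constituents of $\sigma$ whose roots have absolute value $T$ keep their conductors when twisted by $\xi$. At most one character is left over. Hence $\Cond(\sigma\otimes\xi)\geq C/X$, and $\sigma\otimes\xi$ has at most one unramified constituent. Such a constituent is unitary, because $\sigma\otimes\xi$ is isomorphic to its conjugate dual. We may therefore move the line in \eqref{eq:I} to $\Re s=3/4$. There the integrand is $O((C/X)^{-1/4}X^{-1/2})$.
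\end{proof}

\begin{lemma}\label{lem:inner}
The shells with $C\succ qX^2$ contribute $O(q^{-n'/2})$ in total.
\end{lemma}

\begin{proof}
By \eqref{eq:coeff}, either $C\lesssim|e_3|$ or $C\lesssim q|e_2|$. In the second case $|e_2|>X^2\geq|u|$, so $|a|=|e_2|$. In both cases \eqref{eq:normQ} gives $C\lesssim\|Q\|_{0,X}$. Since $\deg Q\leq2$, we have $\|Q\|_{x,\delta}\geq\|Q\|_{0,X}(\delta/X)^2$. At a stationary point it follows that $C\delta^3\lesssim qX^4D$, and so
\begin{equation}\label{eq:large}
\mass(x)^4=\frac{\delta^3}{X^4D}\cdot\frac\delta D\lesssim\frac qC .
\end{equation}

Suppose that $X>q$ and that no root has absolute value $X$. Then $\delta=X$, and \eqref{eq:stat} gives $\max(C,|\ell|X^2)\lesssim qX\max(X,|\ell|)$. This forces $X\lesssim q$ or $C\lesssim qX^2$. Hence only $O(1)$ of our shells contain stationary points.

Lemmas \ref{lem:nonstat}, \ref{lem:mass} and \ref{lem:single} now give the result for bad $F$. For good $F$, recall that $\mass^2$ is an integral power of $q$. So \eqref{eq:large} gives $\mass^2\leq q^{-n'}$, unless $\cond(\Pi)=2n'-1$ and all the inequalities leading to \eqref{eq:large} are equalities. In that case $X\leq q^{n'-2}$ and
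\[
D=\delta=X^2q^{1-n'}<X,\qquad\|Q\|_{\ell,\delta}=\|Q\|_{\ell,X}(\delta/X)^2=qX^2 .
\]
The last relation shows that the leading term of $Q$ attains the norm, that is, $|\ell|\delta^2=qX^2$. As $|\ell|\leq X$, we get $\delta^2\geq qX>q\delta$, so $\delta\geq q^2$.

Thus the remaining points lie on the sphere $|x-\ell|=\delta$, where $w$ is constant. Since $\|Q\|_{\ell,\delta}<\|P_\tau\|_{\ell,\delta}$, the normalized reductions of $P_\sigma$ and $P_\tau$ on this ball agree. Both are multiples of the coordinate $t$ centred at $\ell$. So Lemma \ref{lem:sphere} applies with $x_0=\ell$, and $R$ has a non-zero term in $t$. The sphere contributes $O(q^{-1/2}\delta^{1/2}X^{-1})=O(q^{-n'/2})$.
\end{proof}

\begin{lemma}\label{lem:edge}
If $F$ is good, a shell with $C=qX^2$ contributes $O((qX)^{-1/2})=O(q^{-n'/2})$.
\end{lemma}

\begin{proof}
First let $X=q$, so that $H$ has type III and $\cond(\Pi)=3$. If $\chi$ is not tame, \eqref{eq:J} suffices. If $\chi$ is tame and $\sigma$ is not, only singular terms survive, by \eqref{eq:degree}. If both are tame, then $\sigma^{\mathcal I}=0$. An isomorphism $\sigma|_{\mathcal I}\simeq\tau|_{\mathcal I}$ would make $\chi$ unramified, by comparing determinants, and this contradicts $\sigma^{\mathcal I}=0$. So Lemma \ref{lem:katz} applies.

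Now let $X\geq q^2$. We have $\mass^2\leq(qX)^{-1}$ unless $\delta=D=X$. By Lemmas \ref{lem:nonstat}, \ref{lem:mass} and \ref{lem:single}, we may assume that some point with $\delta=D=X$ is stationary. Then \eqref{eq:normQ} gives
\[
|\ell|\leq q,\qquad|a|\leq qX,\qquad|e_3|\leq qX^2 .
\]

Suppose that $|u|<X^2$. Then $|e_2|<X^2$, so $|e_3|=C$ by \eqref{eq:coeff}. All roots of $P_\sigma P_\tau$ are smaller than $X$. Lemma \ref{lem:sphere} applies with $x_0=0$, and $R$ has a non-zero term in $t^{-3}$. This gives the bound.

Suppose finally that $|u|=X^2$, so that $H$ has type II and $\cond(\Pi)=c+1$. By Hensel's lemma the roots of $P_\sigma=z(z^2-u)+az+e_3$ lie within distance $q$ of $0$ and $\pm\sqrt u$, and $F[z]/(P_\sigma)\simeq\bL\times F$. Hence $\sigma=\Ind_\bL^F(\beta\beta'')\oplus\mu$ with $\beta''$ and $\mu$ tame. The character $\mu$ is ramified because $\cond(\Pi)=c+1$. Also $\beta''|_{F^\times}=\mu^{-1}$ because $\det\sigma=1$.

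Choose the parameters $\ell_\beta,0,0$ for $\beta\beta'',\mu,\chi$. Then $Q=0$ and $\Phi=0$. By \eqref{eq:explicit}, on the shell $J$ is a unimodular constant times
\[
X^{-3/2}\,w(x)\,\beta''(x+\ell_\beta)^{-1}(\mu\chi)^{-1}(x).
\]
Expand $w$. The integral becomes $X^{-1/2}q^{-1}$ times an average of four multiplicative character sums over $\mathbb F_q$. Each character $\beta'^i\beta''^{-1}$ is ramified, since it restricts to $\mu$ on $F^\times$. So each sum is $O(q^{1/2})$ by Weil's bound.
\end{proof}

\begin{proposition}\label{prop:large}
If $\cond(\Pi)\geq c$, then $\wt h(\chi)\ll q^{-n'/2}$.
\end{proposition}

\begin{proof}
The shells not covered by Lemmas \ref{lem:inner} and \ref{lem:edge} satisfy $q^{n'}\lesssim X$. Apply Lemma \ref{lem:trivial} to them.
\end{proof}

Propositions \ref{prop:test}, \ref{prop:small} and \ref{prop:large} give the bound in Theorem \ref{thm:main} (2). This completes the proof of that theorem.

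\section{Lower Bounds}\label{sec:lower}

We now prove Theorem \ref{thm:sharp}. Thus $F$ is good and $\pi_0$ is supercuspidal with $c\geq3$, so that $\Cond(\pi_0\otimes\xi)=\max(q^c,\Cond(\xi)^2)$. By \cite[Proposition 2.1 and Lemma 2.3]{Wu2} and (B4), every test function is a multiple of $\bj_{\pi_0}$ for large $|y|$. We give $\wh{F^\times}$ the Haar measure for which the unramified characters have mass one.

\begin{lemma}\label{lem:dual}
If $H$ and $H_1$ are test functions with non-negative weights $h$ and $h_1$, then
\[
q^nh(\pi_0)h_1(\pi_0)\ll\langle H,H_1\rangle\leq\sup_\chi|\wt h(\chi)|\cdot\|\wt h_1\|_{L^1}.
\]
\end{lemma}

\begin{proof}
The Whittaker--Plancherel theorem \cite[\S6.3]{SV} gives $\langle H,H_1\rangle=\int h\,\overline{h_1}\,d\mu$ for a fixed positive measure $\mu$ on the tempered dual. Taking both functions equal to $\bj_{\pi_0}$ shows that
\[
\mu(\{\pi_0\})^{-1}=\langle\bj_{\pi_0},\bj_{\pi_0}\rangle=\sum_\xi\Cond(\pi_0\otimes\xi)^{-1}\asymp q^{-n}.
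\]
This proves the first inequality. The gamma factor in \eqref{eq:V} has modulus one on $\Re s=1/2$. So Parseval's formula gives $\langle H,H_1\rangle=\langle V,V_1\rangle=\int\wt h\,\overline{\wt h_1}\,d\chi$, which proves the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(1) Let $H_1$ be the test function of \S\ref{sec:choice}. Then $h_1(\pi_0)\gg q^{-n}$. Propositions \ref{prop:support} and \ref{prop:small} give $\|\wt h_1\|_{L^1}\ll q^{c-n}q^{-c/2}=M^{-1}$. Apply Lemma \ref{lem:dual}.

(2) For $c'=c$ take $\Pi=\pi_0\boxplus\id$ and $H_1=\bj_{\pi_0}$. The right side of \eqref{eq:V} is $\gamma(s,\xi)\Cond(\pi_0\otimes\xi)^{-1/2}$, whence
\[
V_1(t)=\zeta_F(1)^{-1}\psi(t)\min(1,q^{-c/2}|t|).
\]
So $\wt h_1$ is supported on the unramified characters, and is $O(q^{-n/2})=O(M^{-1})$. Apply Lemma \ref{lem:dual}.

For $c'>c$ put $n'=\lceil c'/2\rceil>c/2$. Choose $e_3$ with $|e_3|=q^{c'}$ such that $P=z^3-uz+e_3$ is separable. Let $E=F[z]/(P)$, and let $\mu$ be a unitary character of $E^\times$ with parameter $-z$. At most one root of $P$ has absolute value at most $q$. If there is one, it gives a factor $F$ of $E$, on which we take $\mu$ ramified. Since $\Tr z=0$, the determinant of $\sigma=\Ind_E^F\mu$ is tame. We make it trivial by changing $\mu^\flat$ on a factor of $E$ whose roots are larger than $q$. Then $\sigma$ is the parameter of a tempered $\Pi$, with $P_\sigma=P$ and $\sigma^{\mathcal I}=0$. Its conductor is $\|P\|_{0,q}=q^{c'}$.

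Take $H_1=H^{n'}_{\pi_0}$. By Lemma \ref{lem:trunc}, $h_1\geq0$ and $h_1(\pi_0)\gg q^{-n'}$. Here $a=0$, so Proposition \ref{prop:support} shows that $\wt h_1$ is supported on tame $\chi$. For these take $\ell=0$, so that $Q=e_3$. On each shell $X\geq q^{n'}$, all roots of $P_\sigma P_\tau$ are smaller than $X$, and Lemma \ref{lem:sphere} applies with $R=0$. The function $A$ depends on $\chi$ only through the factor $\chi^{-1}(x)$. So the shell contributes for just one value of $\chi|_{\vO^\times}$, and then contributes $O(X^{-1/2})$. Hence $\|\wt h_1\|_{L^1}\ll q^{-n'/2}$. Lemma \ref{lem:dual} gives $\sup|\wt h|\gg q^{n-n'/2}h(\pi_0)$.

(3) Write $H=\lambda\,\bj_{\pi_0}$ for large $|y|$. Take $H_1=H^N_{\pi_0}$ with $N$ large. Then $\langle H,H_1\rangle=\lambda h_1(\pi_0)$, so Lemma \ref{lem:dual} gives $\lambda\gg q^nh(\pi_0)$. In the notation of \S\ref{sec:unram} we have $B_m=\lambda\zeta_F(1)^{-1}$ for large $m$. Therefore $\wt H(0;-1/2)=\lambda\,\zeta_F(1)^{-1}L(1,\wt\Pi)^{-1}$, and $|L(1,\wt\Pi)|^{-1}\geq(1-q^{-1/2})^3$.
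\end{proof}

\end{document}
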